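# The exact infinitesimal test for contractibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröer characterized the contractible curves on a proper normal surface by a condition on all their infinitesimal neighbourhoods. We prove a criterion for proper normal varieties of any dimension, over any field, which uses a single subscheme specified cohomologically. We then show that this subscheme is best possible for each individual singularity in two cases: every non-ℚ-Gorenstein singularity over an uncountable algebraically closed field, and every complex surface singularity for which any test is needed at all.

## 1. Introduction

Let $X$ be a proper normal variety over a field $k$, and let $R\subsetneq X$ be a connected closed subset of positive dimension. We call $R$ *contractible* if there is a proper morphism $f:X\to Y$ to a normal variety such that $R=f^{-1}(y)$ for a closed point $y$ and $f$ is an isomorphism over $Y\setminus y$. Thus $Y$ must be a scheme, not merely an algebraic space. We write $R_m$ for the infinitesimal neighbourhoods of $R$ and $\mathfrak X$ for the formal completion along $R$.

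### Known results

Schröer [S, Theorem 3.4] proved that a connected negative definite curve $R$ on a proper normal surface is contractible if and only if there is a Weil divisor $A$ such that:

- **(i)** $A$ is Cartier near $R$;
- **(ii)** $A\cdot C\ge0$ for all curves $C$, with equality exactly when $C\subset R$;
- **(iii)** for every $m$ there are $n>0$ and a numerically trivial $N$, Cartier near $R$, with $nA+N$ trivial on $mR$.

His proof also uses $A^2>0$, which we count as part of (ii). The closest other results are the following.

- Artin [A1] proved that curves defining rational singularities are contractible.
- Keel [K, Theorem 0.2] proved that a nef line bundle on a projective scheme in characteristic $p$ is semiample if it is so on its reduced null locus.
- Birkar [B, Theorem 1.4] proved that on a projective scheme over any field, some thickening of the null locus has this property. The thickening depends on the scheme and the line bundle.
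- Mondal [M] gave an effective criterion for the contractions that produce compactifications of $\mathbb C^2$ with irreducible boundary.

These results do not say which thickenings suffice and which do not. That is the question we address.

### The criterion

Let $L$ be a nef line bundle. A subvariety $V$ is *null* if $\dim V>0$ and $L^{\dim V}\cdot V=0$. Let $\operatorname{Null}(L)$ be the union of the null subvarieties.

A *support bundle* for $R$ is a nef line bundle $L$ on a proper normal variety $X'$, together with a birational morphism $X'\to X$ that is an isomorphism over a neighbourhood of $R$, such that:

- $L$ is numerically trivial on $R$;
- every null subvariety meeting $R$ lies in $R$.

This replaces (i) and (ii). For a proper $k$-scheme $W$ put

$$\mathbb H(W)=\begin{cases}H^1(W,\mathcal O_W)&\text{if }\operatorname{char}k=0,\\ H^1_{\text{ét}}(W_{\bar k},\mathbb Q_\ell)&\text{if }\operatorname{char}k=p>0,\ \ell\ne p,\end{cases}$$

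and put $\mathbb H(\mathfrak X)=\varprojlim\mathbb H(R_m)$. Throughout, $Z$ is a closed subscheme of some $R_m$. It may be empty, and its support may be smaller than $R$. Call $Z$ *adequate* if

$$\ker\big(\mathbb H(\mathfrak X)\to\mathbb H(Z)\big)\subset\operatorname{im}\big(\mathbb H(X)\to\mathbb H(\mathfrak X)\big).$$

**Theorem A.** *Let $X$ be a proper normal variety over any field, and let $Z$ be adequate. Then $R$ is contractible if and only if it has a support bundle that is trivial on $Z$.*

For a surface in characteristic zero, the smallest adequate cycle is the polar divisor of the 2-forms regular outside $R$ (Section 3). Schröer's theorem follows.

### Optimality

Now let $k$ be algebraically closed. A *germ* is the formal completion $\mathfrak X$ of a normal variety of dimension at least 2 along the support $R$ of a connected proper effective Cartier divisor $E$ with $\mathcal O(-E)|_E$ ample. Every connected negative definite curve on a smooth surface defines a germ.

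The ring $\widehat{\mathcal O}=H^0(\mathfrak X,\mathcal O)$ is a complete normal local ring. The germ is *ℚ-Gorenstein* if the canonical class is torsion in $\operatorname{Cl}(\widehat{\mathcal O})$.

Call $Z$ a *test scheme* for $\mathfrak X$ if, in every proper normal variety containing $\mathfrak X$, the existence of a support bundle trivial on $Z$ implies that $R$ is contractible.

**Theorem B.** *Let $k$ be uncountable and algebraically closed. Assume one of the following.*

- **(a)** *$\mathfrak X$ is not ℚ-Gorenstein. The dimension and characteristic are arbitrary.*
- **(b)** *$k=\mathbb C$, $\mathfrak X$ is smooth of dimension 2, $Z$ is an effective cycle, and $R$ is non-contractible in at least one proper normal surface containing $\mathfrak X$.*

*Then $Z$ is a test scheme if and only if $\mathbb H(\mathfrak X)\to\mathbb H(Z)$ is injective.*

*If this map is not injective, there is a normal projective variety containing $\mathfrak X$ in which $R$ is not contractible, although it carries a nef line bundle $L$ with $\operatorname{Null}(L)=R$, $L|_R\equiv0$ and $L|_Z$ trivial.*

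For a smooth complex surface germ put $p_g=\dim H^1(\mathfrak X,\mathcal O)$. There is a smallest cycle $Z_{\rm coh}$ with $h^1(\mathcal O_{Z_{\rm coh}})=p_g$, the *cohomological cycle* [R, 4.8]. Theorem B gives the following.

**Corollary.** *For every smooth complex surface germ, one of the following holds.*

1. *$R$ is contractible in every proper normal surface containing the germ.*
2. *$R$ is non-contractible in some such surface, and a cycle $Z$ can replace all the $mR$ in Schröer's theorem if and only if $Z\ge Z_{\rm coh}$.*

*Every non-ℚ-Gorenstein germ is of the second kind.*

For the last sentence take $Z=0$ in (a), noting that rational surface singularities are ℚ-Gorenstein. This is a partial converse to Artin's theorem: every non-ℚ-Gorenstein normal complex surface singularity occurs on a Moishezon surface that is not a scheme.

For example, let $R$ be the zero section of $\mathcal O(-x)$ over a curve of genus $g\ge2$, with $x$ very general. Then $K_R-(2g-2)x$ is not torsion, so the germ is not ℚ-Gorenstein. Since $H^1(\mathcal O_{mR})=\bigoplus_{0\le j<m}H^1(\mathcal O(jx))$, the cycle $mR$ is a test scheme exactly when $m\ge g$.

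The first alternative also occurs for many non-rational singularities.

**Theorem C.** *Let $R$ be a connected negative definite curve with ℚ-Gorenstein germ on a smooth complex projective surface $X$. Let $\Delta$ be the ℚ-divisor supported on $R$ with $K_X+\Delta$ numerically trivial on $R$. Let $g$ be the sum of the geometric genera of the components of $R$. If all coefficients of $\Delta$ exceed 1 and $p_g\ge g+2$, then $R$ is contractible.*

We do not determine the test schemes of ℚ-Gorenstein germs in positive characteristic or in dimension at least 3.

## 2. Proof of Theorem A

The use of Fujita vanishing follows [S] and [B]. The dévissage in Lemma 2.2 removes the need for projectivity. In the two lemmas, $L$ is nef on a proper variety $X$.

**Lemma 2.1** (cf. [K]). *$\operatorname{Null}(L)$ is a finite union of null subvarieties.*

*Proof.* Let $V$ be a component of its closure. The null subvarieties contained in $V$ are dense in $V$. Suppose that $V$ is not null. Choose a birational morphism $\pi:V'\to V$ with $V'$ projective. By Kodaira's lemma, a multiple of $\pi^*L$ is the sum of an ample divisor and an effective divisor $F$. Every null subvariety of $V$ then lies in $\pi(F)$ or in the locus over which $\pi$ is not an isomorphism. This contradicts density. ∎

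Call a coherent sheaf $\mathcal G$ *good* if there is $a_0$ such that
$$H^i(X,\mathcal G\otimes L^a\otimes N)=0$$
for all $i>0$, all $a\ge a_0$ and all numerically trivial line bundles $N$. Extensions of good sheaves are good.

**Lemma 2.2.** *Every coherent sheaf $\mathcal F$ has a good subsheaf $\mathcal G$ with $\operatorname{Supp}(\mathcal F/\mathcal G)\subset\operatorname{Null}(L)$.*

*Proof.* Let $\mathcal G$ be a maximal good subsheaf. Suppose that a component $V$ of $\operatorname{Supp}(\mathcal F/\mathcal G)$ is not null. By dévissage, $\mathcal F/\mathcal G$ contains a copy of a nonzero ideal $\mathcal J\subset\mathcal O_V$. It suffices to find a nonzero good subsheaf of $\mathcal J$, as this contradicts maximality. The case $\dim V=0$ is trivial.

Take $\pi:V'\to V$ as above. Let $\mathfrak c\neq0$ be the annihilator of $\pi_*\mathcal O_{V'}/\mathcal J$, and let $H$ be ample on $V'$. For large $r$, the sheaf $\mathfrak c\mathcal O_{V'}\otimes H^r$ has a nonzero section. By Kodaira's lemma, so does $\pi^*L^m\otimes H^{-r-1}$ for some $m$. Their product defines an effective Cartier divisor $F$ with
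$$\mathcal O(-F)\subset\mathfrak c\mathcal O_{V'},\qquad \mathcal O(-F)\cong H\otimes\pi^*L^{-m}.$$

For $b\gg0$, the Artin–Rees lemma for proper morphisms [EGA III, 3.3.2] gives
$$\pi_*\mathcal O(-bF)\subset\pi_*(\mathfrak c^b\mathcal O_{V'})\subset\mathfrak c\,\pi_*\mathcal O_{V'}\subset\mathcal J.$$
The higher direct images of $\mathcal O(-bF)$ vanish for $b\gg 0$, so
$$H^i\big(\pi_*\mathcal O(-bF)\otimes L^a\otimes N\big)=H^i\big(V',H^b\otimes\pi^*(L^{a-mb}\otimes N)\big).$$
Fujita's theorem [F] says that for $b\gg0$ the higher cohomology of $H^b\otimes M$ vanishes for all nef $M$. Hence $\pi_*\mathcal O(-bF)$ is good. ∎

**Proposition 2.3.** *Let $L$ be a support bundle on $X'$. Suppose that for each $m$ there are $n>0$ and a numerically trivial line bundle $N$ on $X'$ with $L^n\otimes N$ trivial on $R_m$. Then $R$ is contractible in $X$.*

*Proof.* By Lemma 2.1, $\operatorname{Null}(L)=R\sqcup R'$ with $R'$ closed. Apply Lemma 2.2 to the ideal of $R$. We get a good ideal defining a subscheme $W\sqcup W'$, where $W$ has support $R$ and $W'$ is supported in $R'$.

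Choose $M=L^n\otimes N$ trivial on $W$. For $a\gg0$, sections of $M^a$ lift from $W\sqcup W'$. So $M^a$ has a global section without zeros on $R$.

For a closed point $x\notin\operatorname{Null}(L)$, apply the same argument to the ideal of $R\cup\{x\}$. For all large $a$ we get a section of $M^a$ vanishing on $R$ but not at $x$. By quasi-compactness, one sufficiently divisible $a$ works for all $x$.

Let $U$ be the complement of $R'$ and of the base locus of $M^a$. Let $\varphi:U\to\mathbb P^r$ be the morphism defined by $M^a$. Then $R\subset U$, and $R$ is a full fibre of $\varphi$.

Let $X''\supset U$ be the normalization of the closure of the graph of $\varphi$ in $X'\times\mathbb P^r$. Let $h:X''\to Y''$ be the Stein factorization of $X''\to\mathbb P^r$. Since $R$ is a connected component of a fibre, $R=h^{-1}(y)$ for a point $y$.

Choose a neighbourhood $V$ of $y$ with $h^{-1}(V)\subset U$. A curve contracted over $V$ is null and contained in $U$, so it lies in $R$. Thus $h$ is finite, hence an isomorphism, over $V\setminus y$.

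Glue $V$ to $X\setminus R$ along $V\setminus y$. The resulting scheme receives a proper surjection from $X$, so it is separated and proper. This is the contraction. ∎

*Proof of Theorem A.* Suppose that $f:X\to Y$ contracts $R$ to $y$. Choose an affine neighbourhood $V$ of $y$ and a projective closure $\overline V$. Let $X'$ be the normalized graph of $X\dashrightarrow\overline V$. The pullback of $\mathcal O_{\overline V}(1)$ is a support bundle that is trivial near $R$.

Conversely, let $L$ be a support bundle trivial on $Z$. The subscheme $Z$ remains adequate for $X'$.

For a commutative group scheme $G$ of finite type over $\bar k$, let $\Lambda(G)$ be its Lie algebra in characteristic zero, and its rational $\ell$-adic Tate module otherwise. The functor $\Lambda$ is exact. If $\Lambda(G)=0$, then $G(\bar k)$ is torsion: $G$ is finite in characteristic zero, and $G^0_{\rm red}$ is unipotent in characteristic $p$.

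For $W$ proper, $P_W=\operatorname{Pic}^\tau_{W_{\bar k}}$ is of finite type and parametrizes the numerically trivial line bundles [SGA 6, XIII]. Moreover $\Lambda(P_W)$ is $\mathbb H(W)$, up to extension of scalars or a Tate twist. For large $m$ put
$$Q_W=\operatorname{coker}(P_{X'}\to P_W),\qquad G_m=\ker(Q_{R_m}\to Q_Z).$$

Inverse systems of finite-dimensional vector spaces satisfy the Mittag-Leffler condition. Adequacy therefore gives $\varprojlim\Lambda(G_m)=0$, and for each $m$ some transition map $\Lambda(G_{m'})\to\Lambda(G_m)$ is zero. Hence the image of $G_{m'}(\bar k)$ in $G_m(\bar k)$ is torsion.

The class of $L$ lies in $G_{m'}(\bar k)$. So there are $n>0$, a finite extension $k'/k$, and a numerically trivial $N'$ on $X'_{k'}$ such that $L^n\otimes N'$ is trivial on $(R_m)_{k'}$. Take norms, as in [S, Lemma 4.3]. Then $L^{n[k':k]}\otimes\operatorname{Nm}(N')$ is trivial on $R_m$, and $\operatorname{Nm}(N')$ is numerically trivial. Proposition 2.3 applies. ∎

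## 3. The explicit form on surfaces

Let $R$ be a connected negative definite curve on a proper normal surface $X$. We use Mumford's intersection numbers. A *cycle* is an effective Weil divisor supported on $R$, unless another curve is specified.

A *support divisor* is a nef Weil divisor $A$, Cartier near $R$, such that $A^2>0$, $A$ is numerically trivial on $R$, and $A\cdot C>0$ for every integral curve $C\not\subset R$ meeting $R$.

Pulling back a multiple of $A$ to a resolution of the singularities outside $R$ gives a support bundle. Conversely, the pushforward of a support bundle is a support divisor.

We use the standard negativity lemma in the following form.

> **(N)** Let $\Gamma$ be a negative definite curve. If a ℚ-divisor $D$ is effective away from $\Gamma$, and $D\cdot C\le0$ for all components $C$ of $\Gamma$, then $D\ge0$.

Let $\Delta_\Gamma$ be the ℚ-divisor supported on $\Gamma$ with $K_X+\Delta_\Gamma$ numerically trivial on $\Gamma$. By (N),
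$$\operatorname{div}\omega+\Delta_\Gamma\ge0\quad\text{for }0\ne\omega\in H^0(X\setminus\Gamma,K_X).\tag{1}$$

So there is a smallest cycle $Z_X$ with $H^0(K_X+Z_X)=H^0(X\setminus R,K_X)$, and it satisfies $Z_X\le\max(\lfloor\Delta_R\rfloor,0)$.

For any cycle $Z$, Serre duality gives, as in [S, Proposition 4.5],
$$\operatorname{coker}\big(H^1(\mathcal O_X)\to H^1(\mathcal O_Z)\big)^*=H^0(K_X+Z)/H^0(K_X).\tag{2}$$

Cycles are cofinal among the thickenings of $R$. At singular points this follows from Chevalley's lemma, because the completed local rings of $X$ are normal domains. So in characteristic zero a cycle $Z$ is adequate exactly when $Z\ge Z_X$. In characteristic $p$, the reduced curve $R$ is adequate.

**Corollary 3.1.** *In characteristic zero, $R$ is contractible if and only if some support divisor is trivial on $Z_X$. In characteristic $p$, the same holds with $Z_X$ replaced by any subcurve $Z\subset R$ for which $\mathbb H(R)\to\mathbb H(Z)$ is injective.*

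## 4. Models with small class group

In this section and the next, $k$ is uncountable and algebraically closed.

**Proposition 4.1.** *Let $t$ be a closed point of a normal variety $T$ of dimension $n\ge2$. There is a normal projective variety $T'$ with a point $t'$ such that $\widehat{\mathcal O}_{T',t'}\cong\widehat{\mathcal O}_{T,t}$ and $\operatorname{Cl}(\mathcal O_{T',t'})\otimes\mathbb Q$ is spanned by the canonical class.*

For complex surfaces this is due to Parameswaran and van Straten [PvS], even integrally. See [BN] for complete intersections and for Srinivas's general question. We take from [PvS] the idea of projecting to a hypersurface and perturbing its equation.

We use Ji's theorem [J, Theorem 1.1]: *if $W$ is a normal projective variety of dimension at least 3, $H$ is very ample, and $W'\in|4H|$ is very general, then $\operatorname{Cl}(W)_{\mathbb Q}\to\operatorname{Cl}(W')_{\mathbb Q}$ is surjective.*

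*Proof.* We may assume that $T$ is affine and $t$ is singular.

**Step 1: projection.** Let $V\subset\mathcal O(T)$ be the space of polynomials of degree at most 3 in a set of generators. Evaluations at any four distinct points are linearly independent on $V$. Let $\phi:T\to\mathbb A^{n+1}$ be given by $n+1$ general elements of $V$. It is finite.

The $(n+1)\times n$ matrices of rank less than $n$ have codimension 2. So $T$ is smooth and $\phi$ is unramified outside a closed set $\Xi$ of codimension at least 2.

The map
$$(T\times T)\setminus\text{diagonal}\longrightarrow\mathbb P(V^*),\qquad(x,x')\mapsto[\operatorname{ev}_x-\operatorname{ev}_{x'}]$$
has finite fibres. The double locus $D=\{(x,x'):x\neq x',\ \phi(x)=\phi(x')\}$ is the preimage of a general linear space of codimension $n+1<2n$. By Bertini's theorem [Jo, §6], $D$ is irreducible of dimension $n-1$.

Thus $\phi$ is the normalization of a hypersurface $\{F=0\}$. If $\Sigma$ is the singular locus of this hypersurface, then
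$$\phi^{-1}(\Sigma)\subset\operatorname{pr}_1(D)\cup\phi^{-1}\phi(\Xi).$$
So $\phi^{-1}(\Sigma)$ contains at most one prime divisor. It contains $t$.

**Step 2: a formally trivial family.** In $k[x_0,\dots,x_n]$ put $F_i=\partial F/\partial x_i$, $J=(F_0,\dots,F_n)$ and $I=(F)+J$. Let $G_1,\dots,G_N$ generate $I^3$, and set
$$\Phi=F+\sum_j u_jG_j,\qquad W=\{\Phi=0\}\subset\mathbb A^{n+1}\times\mathbb A^N.$$
The polynomial $\Phi$ is irreducible, being linear in $u$ with coprime coefficients.

We claim that $W$ and $\{F=0\}\times\mathbb A^N$ have isomorphic completions along $\Sigma\times\mathbb A^N$. The argument is Tougeron's.

Let $\widehat P$ be the $I$-adic completion of $k[x,u]$. Since $I^3\subset IF+IJ^2$, the element $\Phi$ is a unit times $F+\sum g_{ij}F_iF_j$, with $g_{ij}\in I\widehat P$. Write
$$F(x+h)=F+\sum F_ih_i+\sum Q_{lm}(x,h)h_lh_m,$$
and put $h_i=\sum_ja_{ij}F_j$. The equations
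$$a_{ij}=g_{ij}-\sum_{l,m}Q_{lm}(x,h)\,a_{li}a_{mj}$$
have a solution with $a_{ij}\in I\widehat P$, by successive approximation.

Then $h_i\in I^2\widehat P$. So $x\mapsto x+h$, $u\mapsto u$ induces the identity on the associated graded ring, and is an automorphism of $\widehat P$. It carries $(F)$ to $(\Phi)$, proving the claim.

Let $W^\nu$ be the normalization of $W$. By excellence, normalization commutes with these completions. So the completion of $W^\nu$ along the preimage of $\Sigma\times\mathbb A^N$ is isomorphic to that of $T\times\mathbb A^N$ along $\phi^{-1}(\Sigma)\times\mathbb A^N$. Let $B\subset W^\nu$ correspond to $\{t\}\times\mathbb A^N$.

**Step 3: its class group.** Over $\mathbb A^{n+1}\setminus\Sigma$, the variety $W$ is a Zariski locally trivial bundle of affine spaces. This open set is therefore smooth with trivial class group. By Steps 1 and 2, its complement in $W^\nu$ contains at most one prime divisor $\Theta$.

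If $\Theta$ exists, $W$ is singular along its image, so the conductor divisor is $e\Theta$ with $e>0$. Since $\omega_W$ is trivial, $K_{W^\nu}\sim-e\Theta$. In either case $\operatorname{Cl}(W^\nu)_{\mathbb Q}$ is spanned by $K_{W^\nu}$.

**Step 4: cutting down.** Let $W_0$ be a normal projective closure of $W^\nu$, with a very ample class $H$. Choose $W_{i+1}\in|4H|_{W_i}|$ very general, for $0\le i<N$. These are normal varieties, and $T'=W_N$ meets $B$ transversally at some point $t'$.

By Ji's theorem, adjunction and induction, $\operatorname{Cl}(W_i)_{\mathbb Q}$ is spanned by $K_{W_i}$ and classes that are Cartier on $W_i\cap W^\nu$. This proves the assertion about the class group.

Finally, $\widehat{\mathcal O}_{W^\nu,t'}\cong\widehat{\mathcal O}_{T,t}[[v_1,\dots,v_N]]$, and the $N$ equations of $T'$ restrict to local coordinates on $B$. The quotient by these equations is $\widehat{\mathcal O}_{T,t}$. ∎

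## 5. Realizing formal line bundles, and Theorem B(a)

Let $\mathfrak X$ be a germ, with $E$ and $R$ as in its definition. We need three standard facts.

**(G1)** By Artin's contraction theorem [A3, §6], $R$ contracts to a point of a normal algebraic space. Pass to an étale neighbourhood $(S,s)$ of that point. Then $\mathfrak X$ is the completion of a normal variety $U$ along the fibre of $f:U\to S$ over $s$. Here $f$ is the blow-up of an $\mathfrak m_s$-primary ideal which pulls back to $\mathcal O(-jE)$ for some $j>0$. Also $\widehat{\mathcal O}=\widehat{\mathcal O}_{S,s}$.

**(G2)** By Serre vanishing on $E$, we have $\operatorname{Pic}\mathfrak X=\operatorname{Pic}(mE)$ and $\mathbb H(\mathfrak X)=\mathbb H(mE)$ for $m\gg0$. By Grothendieck's existence theorem and Artin approximation [A2], any line bundle on $\mathfrak X$ therefore comes from $U$, after a further étale base change.

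**(G3)** Restriction to the punctured spectrum gives a homomorphism
$$c:\operatorname{Pic}\mathfrak X=\operatorname{Pic}(U\times_S\operatorname{Spec}\widehat{\mathcal O})\longrightarrow\operatorname{Cl}(\widehat{\mathcal O})_{\mathbb Q}.$$
It kills divisors supported on $R$. By the negativity lemma, a numerically trivial $\xi$ with $c(\xi)=0$ is torsion.

Suppose that $\mathbb H(\mathfrak X)\to\mathbb H(Z)$ is not injective. Put
$$G=\ker(P_{mE}\to P_Z)^0_{\rm red},\qquad m\gg0.$$
Then $\Lambda(G)\ne0$. So $G$ has positive dimension, and in characteristic $p$ it has a nonzero semiabelian quotient. In either case $G(k)$ has an uncountable quotient with countable torsion. By (G3),
$$c(G(k))\text{ spans an infinite-dimensional }\mathbb Q\text{-vector space}.\tag{3}$$

**Proposition 5.1.** *Let $\lambda\in\operatorname{Pic}\mathfrak X$ be nef on $R$. There are a normal projective variety $X$ containing $\mathfrak X$, a prime Cartier divisor $C\not\subset R$, and a nef line bundle $L$ on $X$ with the following properties.*

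1. *$L|_{\mathfrak X}\cong\lambda^r$ for some $r>0$, and $\operatorname{Null}(L)\subset R$.*
2. *$C$ is ample on $R$. Near $C\cup R$ we have $L\sim-C-E'$, where $E'$ is a positive multiple of $E$.*
3. *Near $C\cup R$, every Weil divisor on $X$ is ℚ-linearly equivalent to a combination of $K_X$, $C$ and the components of $R$.*
4. *If $\mathfrak X$ is a smooth surface germ and $\Delta$ is a given ℚ-divisor supported on $R$, we can arrange that $X$ is smooth along $C\cup R$ and $(K_X+\Delta)\cdot C>0$.*

*Proof.* Choose $U\to S$ and a line bundle $L_0$ on $U$ inducing $\lambda$. We may take $S$ projective. To see this, choose a normal projective closure of $S$ and extend $L_0$ as a coherent sheaf. Its first Fitting ideal is cosupported on the boundary. Blow up this ideal and normalize; then $L_0$ extends as a line bundle.

Replace $E$ by a multiple so that $L_0-E$ and $-L_0-E$ are both $f$-ample. Then replace $L_0$ and $E$ by a common multiple. We can now choose the pullback $H$ of a very ample class on $S$ so that $H-L_0-E$ is very ample. Take general members
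$$C_0\in|H-L_0-E|,\qquad D_0\in|mH|,\qquad m\gg0.$$
Then $C_0$ is integral, $D_0$ is disjoint from $R$, and
$$D_0-C_0-2E\sim(m-1)H+L_0-E$$
is ample.

Let $\pi:U_1\to U$ be the normalized blow-up of $C_0\cap D_0$, with exceptional Cartier divisor $F$. The effective divisors $C=\pi^*C_0-F$ and $D=\pi^*D_0-F$ are disjoint. Since $D$ is $\pi$-ample, $C\to C_0$ is finite. As $\pi$ is an isomorphism over the generic point of $C_0$, the divisor $C$ is prime.

On $C\cup R$, the class $-C-2E$ agrees with $\pi^*(D_0-C_0-2E)$, and so is ample. Hence the completion of $U_1$ along $C\cup R$ is again a germ.

Apply (G1) to this larger germ, and Proposition 4.1 to the resulting singular point. We obtain $(T',t')$. Transport the ideal in (G1) to $T'$, and let $X\to T'$ be its blow-up. Then $X$ is projective and contains the larger germ. It is normal, as can be checked after base change to $\widehat{\mathcal O}_{T',t'}$.

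The exceptional divisors of $X\to T'$ are $C$ and the components of $R$. So Proposition 4.1 gives property 3.

Let $H'$ be the pullback of a sufficiently ample class on $T'$, so that $H'-C-2E$ is ample. Put $L=H'-C-E$. Then $L|_{\mathfrak X}=L_0|_{\mathfrak X}$, and $L$ is the sum of an ample class and $E$. Therefore $L$ is nef, and it is big on every subvariety not contained in $R$. This gives properties 1 and 2.

In the situation of property 4, the curve $C_0$ is smooth, avoids the singularities of $U$, and meets $D_0$ transversally. Hence
$$(K_X+\Delta)\cdot C=(K_U+\Delta)\cdot C_0+mH\cdot C_0,$$
which is positive for large $m$. ∎

*Proof of Theorem B(a).* In both (a) and (b), injectivity implies that $Z$ is a test scheme, by Theorem A.

Suppose that injectivity fails. Let $\kappa\neq0$ be the canonical class in $\operatorname{Cl}(\widehat{\mathcal O})_{\mathbb Q}$. By (3), choose $\xi\in G(k)$ with $c(\xi)\notin\mathbb Q\kappa$. Apply Proposition 5.1 with $\lambda=\xi$. Then $\operatorname{Null}(L)=R$, $L|_R\equiv 0$, $L|_Z$ is trivial, and $c(C)=-r\,c(\xi)$.

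Suppose that $f:X\to Y$ contracts $R$ to $y$. The complement of an affine neighbourhood of $y$ has pure codimension one, and it meets the complete variety $f(C)$. So some prime divisor $B\subset X$ is disjoint from $R$ and meets $C$.

By property 3, there is a rational function $\varphi$ such that near $C\cup R$
$$\operatorname{div}\varphi=eB+aK_X+bC+D,$$
with $e>0$ and $D$ supported on $R$.

Push this relation to $Y$ and pass to $\widehat{\mathcal O}_{Y,y}=\widehat{\mathcal O}$. We get $a\kappa-br\,c(\xi)=0$, so $a=b=0$. Then $\varphi$ has no zeros or poles through $y$. It is therefore a unit at $y$, and $D=0$.

Thus $\varphi$ is regular near the connected complete set $C\cup R$, hence constant on it. But it is nonzero on $R$ and vanishes on $B\cap C$, a contradiction. ∎

## 6. Proof of Theorem B(b)

By part (a) we may assume that the germ is ℚ-Gorenstein, that is, $c(K)=0$. Assume that $H^1(\mathfrak X,\mathcal O)\to H^1(\mathcal O_Z)$ is not injective. We must construct a counterexample as in the theorem.

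Write $\operatorname{Pic}^0$ for the line bundles of degree zero on every component. For cycles $W'\ge W$, restriction is surjective on $H^1(\mathcal O)$, hence on $\operatorname{Pic}^0$. The group $\operatorname{Pic}^0\mathfrak X$ is divisible and $R$ is negative definite, so $c$ maps $\operatorname{Pic}^0\mathfrak X$ onto $\operatorname{Cl}(\widehat{\mathcal O})_{\mathbb Q}$.

We also use the following consequence of the Hodge index theorem.

> **(F)** Let $P$ be a nef ℚ-divisor on a smooth projective surface, with $P^2=0$ and $h^0(mP)\ge2$ for some $m$. Then there is a fibration with connected fibres numerically proportional to $P$.

Indeed, the moving part of $|mP|$ is nef and orthogonal to $P$. So it has square zero, is base point free, and is proportional to $P$.

### Reductions

Choose a surface $X$ containing $\mathfrak X$ in which $R$ is not contractible. Contractibility depends only on a Zariski neighbourhood of $R$, so we may take $X$ smooth and projective. Adding a suitable effective ℚ-divisor on $R$ to an ample class, and clearing denominators, gives a support divisor with null locus $R$.

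Suppose $H^1(\mathcal O_X)\to H^1(\mathcal O_Z)$ is surjective. Then we can twist this divisor by $\operatorname{Pic}^0X$ to make it trivial on $Z$, and $X$ is a counterexample.

So assume that this map is not surjective. Then
$$p_g>h^1(\mathcal O_Z)\ge1,\tag{4}$$
and by (2) there is a nonzero $\omega\in H^0(K_X+Z)$. We also have
$$\chi(\mathcal O_X)+p_g\ge2.\tag{5}$$

If $\chi(\mathcal O_X)\ge0$, this follows from (4). Otherwise $X$ is ruled over a curve of genus $q\ge2$. Since $p_g>0$, the curve $R$ does not lie in a fibre. So $H^1(\mathcal O_X)\to H^1(\mathfrak X,\mathcal O)$ is injective. It is not surjective, so $p_g\ge q+1$, which gives (5).

Let $\Gamma\supset R$ be maximal among the negative definite curves all of whose components $C$ satisfy $c(C)=0$. It need not be connected. Put
$$P=\operatorname{div}\omega+\Delta_\Gamma\sim_{\mathbb Q}K_X+\Delta_\Gamma.$$
Then $c(P)=0$, and $P\ge0$ by (1).

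### Case 1: some integral curve $C_*\not\subset\Gamma$ has $\Gamma\cup C_*$ negative definite and $P\cdot C_*\le0$

By maximality, $c(C_*)\ne0$. In particular $C_*$ meets $R$.

Let $R^+$ be the connected component of $\Gamma\cup C_*$ containing $R$, and let $\mathfrak X^+$ be its germ. Put $\Gamma^+=\Gamma\cap R^+$ and $\Delta=\Delta_{\Gamma^+}$. Then $(K+\Delta)\cdot C_*\le0$.

By (3), choose $\xi\in G(\mathbb C)$ with $c(\xi)\notin\mathbb Q\,c(C_*)$. Choose a divisor supported on $R^+$ that has degree zero on the components of $R$ and positive degree on the other components of $R^+$. Twisting it by $\operatorname{Pic}^0\mathfrak X^+$ gives $\lambda\in\operatorname{Pic}\mathfrak X^+$ with the same degrees and with $\lambda|_{\mathfrak X}=\xi$.

Apply Proposition 5.1 to $\mathfrak X^+$, $\lambda$ and $\Delta$. We get a new surface, a curve $C$, and a support bundle for $R$ that has null locus $R$ and is trivial on $Z$. By property 2,
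$$c(C)\in-r\,c(\xi)+\mathbb Q\,c(C_*).$$
So $c(C)$ and $c(C_*)$ are linearly independent.

Suppose that $R$ is contractible in the new surface. Then it has a support divisor $A$ that is trivial near $R$. Express $A$ by property 3 and apply $c$. The coefficients of $C$ and $C_*$ must vanish. Hence near $C\cup R^+$,
$$A\sim_{\mathbb Q}a(K+\Delta)-D,$$
with $D$ supported on $\Gamma^+$. Since $A$ is nef, (N) gives $D\ge0$. Both $C_*$ and $C$ meet $R$, so
$$0<A\cdot C_*\le a\,(K+\Delta)\cdot C_*,\qquad 0<A\cdot C\le a\,(K+\Delta)\cdot C.$$
The first inequality forces $a<0$. By property 4, the second forces $a>0$. So $R$ is not contractible, and the new surface is a counterexample.

### Case 2: there is no such curve

Then $P$ is nef. Indeed, $P$ is the Mumford pullback of an effective divisor on the analytic contraction of $\Gamma$. A curve $C$ with $P\cdot C<0$ would have negative square on that contraction, so $\Gamma\cup C$ would be negative definite.

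**We have $P^2=0$.** Suppose $P^2>0$. By the Hodge index theorem and the hypothesis of Case 2, the curves orthogonal to $P$ are exactly the components of $\Gamma$.

Take a ℚ-divisor $D$ supported on $\Gamma$ that has degree 0 on the components of $R$ and degree 1 on the other components of $\Gamma$. Write $P$ as an ample plus an effective ℚ-divisor. For small $\varepsilon>0$, the class $P+\varepsilon D$ is positive on all curves outside the effective part. Checking the finitely many remaining curves shows that a multiple of it is a support divisor.

Since $c(P+\varepsilon D)=0$, a multiple is trivial on $\mathfrak X$. Theorem A then contracts $R$, a contradiction.

**We have $P\ne0$.** Otherwise $\Delta_\Gamma=-\operatorname{div}\omega\le Z$. Let $U$ be the preimage of a small Stein neighbourhood of the image of $\Gamma$ under its contraction. By Grauert–Riemenschneider vanishing, $H^1(U,K)=0$. So for every cycle $W$ on $\Gamma$,
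$$H^1(\mathcal O_W)^*=H^0(U,K+W)/H^0(U,K).$$
Inequality (1) also holds on $U$, so all these forms have poles bounded by $Z$. Thus $h^1(\mathcal O_W)=h^1(\mathcal O_Z)$ for all $W\ge Z$, contradicting (4).

**An elliptic fibration.** Fix a cycle $W$ on $R$ with $h^1(\mathcal O_W)=p_g$. For large divisible $m$, the bundle $mP$ is trivial on $W$. Also $H^2(mP)=H^2(mP-W)=0$ by duality. Hence $h^1(mP)\ge p_g$.

Since $P^2=P\cdot K_X=0$, Riemann–Roch and (5) give $h^0(mP)\ge2$. By (F) we get a fibration $\psi:X\to B$ with fibres proportional to $P$. They have genus one, because $P\cdot K_X=0$. The curve $R$ lies in a fibre, say over $b$.

Every vertical curve has $c=0$. This is clear for components of $\Gamma$ and of other fibres. Let $C\not\subset\Gamma$ be a component of the fibre over $b$. Then $P\cdot C=0$, so $\Gamma\cup C$ is not negative definite. It therefore contains the whole fibre, by Zariski's lemma. The fibre has $c=0$, so $c(C)=0$.

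**Choice of $\xi$.** Let $\tau$ be a local parameter at $b$. In characteristic zero $R^1\psi_*\mathcal O_X$ is invertible, so $H^1(\mathfrak X,\mathcal O)$ is a cyclic $\mathbb C[[\tau]]$-module. By (4), $\operatorname{Lie}G$ is a proper submodule. Hence it lies in $\tau H^1(\mathfrak X,\mathcal O)$, and it maps to zero in $H^1(\mathcal O_R)$.

So $G$ lies in the unipotent kernel of $\operatorname{Pic}^0\mathfrak X\to\operatorname{Pic}^0R$. It therefore has finite intersection with the image of the abelian variety $\operatorname{Pic}^0X$. Since $\operatorname{NS}(X)$ is finitely generated, (3) lets us choose $\xi\in G(\mathbb C)$ with
$$c(\xi)\notin\mathbb Q\cdot c(\operatorname{Pic}X).\tag{6}$$

**Translating the germ.** Let $\rho:X\to X_0$ be the relatively minimal model. It is the blow-up of an ideal $\mathfrak a$ of finite colength. Denote base change to $\mathbb C[[\tau]]$ by a hat.

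A bundle $\eta\in\operatorname{Pic}^0\widehat X_0$ defines a translation $t_\eta$ of the generic fibre. This extends to an automorphism of $\widehat X_0$, by uniqueness of the minimal regular model.

Let $X_\eta$ be the blow-up of the ideal obtained from $\mathfrak a$ by moving its part over $b$ by $t_\eta$. Then $t_\eta$ lifts to an isomorphism $\widehat X\cong\widehat X_\eta$. So $X_\eta$ is a smooth projective surface containing $\mathfrak X$, and its vertical divisors have $c=0$.

For $A\in\operatorname{Pic}X_0$ of fibre degree $d$, let $c_\eta(A)$ be the value of $c$ on its pullback to $X_\eta$. On the generic fibre, $t_\eta^*A\cong A\otimes\eta^{-d}$. Therefore
$$c_\eta(A)=c(\rho^*A)-d\,c(\rho^*\eta).\tag{7}$$

Fix an ample $A_0$ on $X_0$, of fibre degree $d_0$. The map $\operatorname{Pic}^0\widehat X_0=\operatorname{Pic}^0\widehat X\to\operatorname{Pic}^0\mathfrak X$ is surjective. So by (7) we can choose $\eta$ with $c_\eta(A_0)=c(\xi)$.

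On $X_\eta$, a multiple of the pullback of $A_0$ plus a suitable vertical divisor is ample. Correcting it along $R$ gives a support divisor with null locus $R$. By (G3), a multiple of this divisor restricts to a power of $\xi$ on $\mathfrak X$, and so is trivial on $Z$.

Suppose that $R$ is contractible in $X_\eta$. Then it has a support divisor trivial near $R$. Up to vertical divisors, this is the pullback of some $A\in\operatorname{Pic}X_0$. Its fibre degree $d$ is positive, and $c_\eta(A)=0$. Apply (7) to $dA_0-d_0A$, which has fibre degree zero:
$$d\,c(\xi)=c_\eta(dA_0-d_0A)=c\big(\rho^*(dA_0-d_0A)\big).$$
This contradicts (6). So $X_\eta$ is a counterexample, and Theorem B is proved. ∎

## 7. Proof of Theorem C

We may contract $(-1)$-curves disjoint from $R$ until none remain. Put $P=K_X+\Delta$. Since the germ is ℚ-Gorenstein, a multiple of $P$ is trivial on $\mathfrak X$.

The image of $\operatorname{Pic}^0X$ in $\operatorname{Pic}^0\mathfrak X$ is an abelian variety. The map from $\operatorname{Pic}^0\mathfrak X$ to the product of the Jacobians of the normalized components has affine kernel. So this image has dimension at most $g$. By (2),
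$$h^0(X\setminus R,K_X)\ge p_g-g\ge2.$$
By (1), $h^0(mP)\ge2$ for some $m$.

Let $C\not\subset R$ be an integral curve with $C^2<0$.

- If $C$ misses $R$, then $P\cdot C=K_X\cdot C\ge0$.
- If $C$ meets $R$, then $K_X\cdot C\ge-1$ and $\Delta\cdot C>1$, so $P\cdot C>0$.

As a multiple of $P$ is effective, it follows that $P$ is nef.

Suppose $P^2=0$. By (F), $R$ lies in a fibre proportional to $P$. Since $R$ is negative definite, this fibre has a component $C\not\subset R$ meeting $R$. Then $C^2<0$ and $P\cdot C=0$, which we have excluded.

So $P^2>0$. Curves orthogonal to $P$ have negative square, so they lie in $R$ or miss it. A multiple of $P$ is thus a support divisor trivial on $\mathfrak X$, and Theorem A applies. ∎

**Examples.** An ordinary $d$-fold point of a surface in $\mathbb C^3$ has
$$\Delta=(d-2)R,\qquad p_g=\binom d3,\qquad g=\binom{d-1}2.$$
For $d\ge5$, its exceptional curve is therefore contractible in every surface containing the germ.

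The bound $p_g\ge g+2$ cannot be lowered. Take the ruled surface given by the non-split extension of $K_C^{-1}$ by $\mathcal O_C$ on a curve $C$ of genus $g\ge2$. Its negative section $R$ satisfies $K_X\sim-2R$, and $p_g=g+1$ by (2). This curve is not contractible, by [S, Example 5.6].
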